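\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sn}[1]{\lVert #1\rVert_{*}}
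\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf A short proof of the weak discretization rate\\ for signatures of Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Gaussian process with independent components of roughness $H\in(\frac14,1)$ and a linear
drift. Huber recently proved that piecewise-linear interpolation at mesh width $\delta$ changes its
truncated expected signature by $O(\delta^{\min(2H,4H-1)})$, uniformly over a class of laws, that
fractional Brownian motion attains this rate, and that the leading constant at level~$4$ is explicit.
We give an elementary proof of the whole of this theorem, under fewer hypotheses. The upper bound comes
from differentiating the signature along the segment between two interpolants and applying
finite-dimensional Gaussian integration by parts twice. One argument covers every level, every $H$ and
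the drift, and it supplies its own moment bounds. The constants are read off from exact formulas that
hold on every mesh. As a by-product, the $L^2$ error is $O(\delta^{2H-1/2})$ over the whole class, with
no loss in the exponent.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X=(X_t)_{t\in[0,1]}$ be a continuous process in $\RR^d$, $d\ge2$, and let $X^{(n)}$ be the
piecewise-linear path that agrees with $X$ at the multiples of $\delta=1/n$. Write $\Sig^{\le M}$ for the
family of iterated integrals of order at most $M$. We study the weak error
\[
   \cW_{\le M}\ :=\ \E\bigl[\Sig^{\le M}(X^{(n)})\bigr]-\E\bigl[\Sig^{\le M}(X)\bigr].
\]
Its part at level $m$ is $\cW_m$, and tensors carry the Hilbert--Schmidt norm. For Gaussian drivers the
size of $\cW_{\le M}$ was determined by Huber \cite[Main result~1]{Huber}. Our purpose is to prove that
theorem by a much shorter route.

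\paragraph{The setting.} The driver is $X_t=\theta te_1+G_t$, with $G$ centred Gaussian with
independent, identically distributed components. We use a class $\cQ(H,L)$ of such laws
(Definition~\ref{def:class}) whose quantitative conditions involve the covariance only. It is obtained
from the class $\cP(H,L)$ of \cite{Huber} by dropping conditions, so $\cP(H,L)\subset\cQ(H,L)$. For
large $L$ it contains fractional Brownian motion (fBm) with independent components. Throughout,
$H\in(\frac14,1)$ and
\[
   \alpha:=\min(2H,1),\qquad \gamma:=2H+\alpha-1=\min(2H,\,4H-1)>0 .
\]

\paragraph{The mechanism.} Join two interpolants by a segment $Y$ with direction
$h=X^{(n')}-X^{(n)}$. Since $h$ vanishes at times $0$ and $1$, the derivative of the signature along the
segment depends on $h$ only through the commutator $h\otimes\dot Y-\dot Y\otimes h$. The diagonal of a
commutator is zero, so only products $h^i\dot Y^j$ with $i\ne j$ occur, and their two factors are
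independent. Gaussian integration by parts removes the factors one after the other. The first costs
$\delta^{2H}$ and the second $\delta^{\alpha-1}$, which makes $\delta^\gamma$. What is left is the mean of
a product of iterated integrals of lower total degree, and the same estimate bounds it by induction.

\paragraph{Main result: the rate and the level-4 constants.}

\begin{theorem}[Huber's theorem, on the larger class]\label{thm:main}
Let $d\ge2$, $M\ge1$ and $H\in(\frac14,1)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
\item There is $C=C(M,d,H,L)$ such that $\norm{\cW_{\le M}}\le C\delta^\gamma$ for every law in
$\cQ(H,L)$ and every $n$. If $\theta=0$, then $\cW_1=\cW_2=\cW_3=0$.
\item For fBm, the coordinates of $\cW_4$ at the words $1122$, $1212$, $1221$ are
\begin{equation}\label{eq:expansion}
   \bigl(-\tfrac1{12},\ \tfrac16,\ -\tfrac1{12}\bigr)\,\delta^{2H}
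   \ +\ (0,\ 1,\ -1)\,\kappa(H)\,\delta^{4H-1}\ +\ o(\delta^{2H}).
\end{equation}
For $H>\frac12$ we take $\kappa(H)=0$. For $H=\frac12$ we have $\kappa=-\frac18$ and the remainder is
zero. For $H<\frac12$,
\begin{equation}\label{eq:kappa}
   \kappa(H)\ =\ -\frac1{16}+\frac18\sum_{j\ge1}\Bigl|\binom{2H}{j}\Bigr|\,\zeta(2j-4H)
   \ \le\ -\frac{H^2}{2(4H-1)}\ <\ 0 .
\end{equation}
\item For fBm, $\norm{\cW_4}=\binom d2^{1/2}\,\cB(H)\,\delta^\gamma(1+o(1))$, where $\cB(H)$ equals
$1/(2\sqrt3)$, $1/(4\sqrt3)$ or $2|\kappa(H)|$ according as $H>\frac12$, $H=\frac12$ or $H<\frac12$. The
$o(1)$ is zero at $H=\frac12$. For $M\ge4$, $\norm{\cW_{\le M}}\asymp\delta^\gamma$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

The same method bounds the $L^2$ error by $C\delta^{2H-1/2}$ on $\cQ(H,L)$
(Proposition~\ref{prop:strong}). That bound is not needed for Theorem~\ref{thm:main}.

\paragraph{Related work.} Ni and Xu \cite{NiXu} found the exact rate $\delta$ for Brownian motion, and
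Passeggeri \cite{Passeggeri} proved the upper bound $\delta^{2H}$ for fBm with $H>\frac12$. Hager and
Pelizzari \cite{HagerPelizzari} obtained the rate $\delta^{2H}$ for one time-augmented fBm with
$H<\frac12$. Formulas for the limit $\E[\Sig(X)]$ are due to Baudoin and Coutin \cite{BaudoinCoutin} and
to Cass and Ferrucci \cite{CassFerrucci}.

The only proof of the full theorem that we know is that of \cite[\S\S3--6]{Huber}. For $H\ge\frac12$ it
expands in Wick pairings and uses cancellation on cells. For $H<\frac12$ it replaces one cell at a time,
expands the defect of that cell in Wiener chaos, and combines Malliavin derivatives with canonical
correlations between cells, hypercontractivity and moment bounds for Gaussian rough paths. In both
ranges a further argument adds the drift. The level-$4$ constants are found by two separate asymptotic
analyses, one for each range. Below, the upper bound takes three short lemmas and an induction, and the
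constants take one computation. Rough path theory enters only to identify $\Sig(X)$ with the limit of
$\Sig(X^{(n)})$, and no result of \cite{Huber} is used.

Several ingredients are borrowed. The commutator formula \eqref{eq:var2} is the classical variation of
parallel transport that underlies the non-abelian Stokes theorem; see Chen \cite{Chen} and Tavares
\cite{Tavares}. Summing over dyadic refinements is how Coutin and Qian \cite{CoutinQian} built the lift
of fBm, and Aida and Naganuma \cite{AidaNaganuma} study discretization errors through a one-parameter
family joining a scheme to the exact solution. Gaussian integration by parts is a standard tool for weak
errors \cite{CKL}. Le\'on, Liu and Tindel \cite{LeonLiuTindel} use it to get the weak rate
$4H-1-\varepsilon$ for an Euler scheme with $H\in(\frac13,\frac12)$, and Huber applies it to the
signatures on either side of a cell. In \S\ref{sec:four}, the reduction to three words, the formula for
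the word $1122$, the expression of the word $1221$ through the increment variance, and the function $U$
all appear in \cite{Huber}. What we add is the use of the commutator to produce independent factors, the
induction that replaces the moment theory, the exact value of the word $1221$ for the interpolant, and
the sign of $\kappa$ by Jensen's inequality.

\paragraph{Organisation.} Section~\ref{sec:prelim} differentiates the signature, and \S\ref{sec:setup}
defines the class and bounds the covariances that we need. The upper bound is proved in
\S\ref{sec:upper}, and \S\ref{sec:four} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:strong} treats the $L^2$ error, and \S\ref{sec:discussion} comments on the scope of the
method.

\section{Preliminaries: the signature and its first variation}\label{sec:prelim}

For a Lipschitz path $x:[0,1]\to\RR^d$, times $s\le t$ and a word $w=i_1\cdots i_m$ of length $|w|=m$,
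put
\[
   S^w_{s,t}(x):=\int_{s<r_1<\dots<r_m<t}\dot x^{i_1}_{r_1}\cdots\dot x^{i_m}_{r_m}\,\dd r_1\cdots\dd r_m ,
\]
with the value $1$ for the empty word. These numbers are the coordinates of a tensor series
$S_{s,t}(x)$, and $\Sig(x)=S_{0,1}(x)$. A \emph{monomial of degree $m$} is a functional
\[
   F(x)=\prod_l S^{w_l}_{s_l,t_l}(x),\qquad \sum_l|w_l|=m ,
\]
with arbitrary intervals $[s_l,t_l]\subset[0,1]$. We write
$\partial_hF(x):=\frac{\dd}{\dd\lambda}F(x+\lambda h)|_{\lambda=0}$ for a Lipschitz path $h$.

The next lemma gives this derivative in two forms. Form~(a) will be used for deterministic directions,
and form~(b) for the difference of two interpolants.

\begin{lemma}[two forms of the first variation]\label{lem:var}
Let $F$ be a monomial of degree $m$. Then $\partial_hF(x)$ can be written
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
\item as a sum of $m$ terms $\int_I\dot h^i_r\,F_r(x)\,\dd r$;
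\item as a sum of at most $2m$ boundary terms $\pm h^i_s\,F'(x)$, where $s$ is an endpoint of one of the
intervals of $F$, and at most $2m$ terms $\pm\int_Ih^i_r\,\dot x^j_r\,F_r(x)\,\dd r$ with $i\ne j$.
\end{enumerate}
Here $I$ is one of the intervals of $F$, and $F'$, $F_r$ are monomials of degree less than $m$. The
intervals, letters and monomials do not depend on $x$ or $h$.
\end{lemma}

\begin{proof}
By the product rule it is enough to treat one factor. Differentiating each $\dot x$ in turn gives
\begin{equation}\label{eq:var1}
   \partial_hS_{s,t}=\int_s^tS_{s,r}\otimes\dot h_r\otimes S_{r,t}\,\dd r ,
\end{equation}
whose coordinates have the form (a). Since $\partial_rS_{s,r}=S_{s,r}\otimes\dot x_r$ and
$\partial_rS_{r,t}=-\dot x_r\otimes S_{r,t}$, integration by parts in $r$ turns \eqref{eq:var1} into
\begin{equation}\label{eq:var2}
   \partial_hS_{s,t}=S_{s,t}\otimes h_t-h_s\otimes S_{s,t}
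   +\int_s^tS_{s,r}\otimes\bigl(h_r\otimes\dot x_r-\dot x_r\otimes h_r\bigr)\otimes S_{r,t}\,\dd r .
\end{equation}
At the word $w$, the integrand is the sum of
$S^u_{s,r}\,(h^i_r\dot x^j_r-h^j_r\dot x^i_r)\,S^v_{r,t}$ over the factorisations $w=uijv$ with letters
$i,j$. The summands with $i=j$ vanish, which gives (b).
\end{proof}

\section{Setup, the class, and a covariance lemma}\label{sec:setup}

Let $\cI_n$ be the set of cells $[a/n,(a+1)/n)$, $0\le a<n$. For an interval $J$ we write $x_J$ for the
increment of a path $x$ over $J$, and $J^c=[0,1]\setminus J$. Constants $C$ may change from line to line.
They depend only on $d$, $H$, $L$ and the degree or level under consideration.

\begin{definition}[the class]\label{def:class}
The law of $X$ lies in $\cQ(H,L)$ if $X_t=\theta te_1+G_t$ with $|\theta|\le L$, the components of $G$
are independent copies of a centred continuous Gaussian process $g$ with $g_0=0$, and the following hold
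for every $\delta=1/n$ and every $I\in\cI_n$.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em,itemsep=2pt,topsep=2pt]
\item $\Var(g_I)\le L\delta^{2H}$.
\item If $H<\frac12$: $\Cov(g_J,g_{J'})=\int_{J\times J'}\varrho$ for intervals with disjoint interiors,
where the function $\varrho$ satisfies $\int_{I\times I^c}|\varrho|\le L\delta^{2H}$.
\item If $H\ge\frac12$: $\Cov(g_J,g_{J'})=\varrho(J\times J')$ for all intervals, where the signed measure
$\varrho$ satisfies $|\varrho|(J\times[0,1])\le L|J|$ and
$\norm{\varrho-\varrho^n}_{\rm TV}\le L\delta^{2H-1}$. Here $\varrho^n$ spreads the $\varrho$-mass of each
product of two cells uniformly over that product.
\end{enumerate}
We also require that each coordinate of $\Sig(X^{(n)})$ converge in probability, and $\Sig(X)$ denotes
the limit.
\end{definition}

\begin{remark}[which laws are covered]\label{rem:class}
\emph{(a) Huber's class.} In the notation of \cite[Def.~3.1]{Huber}, (A1) is the level-$1$ part of (C2)
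with $q=2$, (A2) is the first inequality of (C4), and (A3) follows from (C3) and (C1). The signature used
there is that of the natural lift, and it is the limit in probability of $\Sig(X^{(n)})$. Indeed, for
$H\le\frac12$ the natural lift of $G$ is the limit in probability, in $p$-variation, of the lifted
interpolants \cite[Thm.~15.33]{FrizVictoir}, and both the translation by the drift and the extension to
higher levels are continuous \cite[Ch.~9]{FrizVictoir}. For $H>\frac12$ the paths have finite
$p$-variation for some $p<2$, the interpolants converge in $p'$-variation for $p'\in(p,2)$, and iterated
Young integrals are continuous in that norm \cite[Chs.~5, 6 and~9]{FrizVictoir}. Hence
$\cP(H,L)\subset\cQ(H,L)$.

\emph{(b) Fractional Brownian motion.} The signatures converge for the same reasons, and (A1) is clear.
At $H=\frac12$, $\varrho$ is the uniform probability measure on the diagonal, and (A3) holds with $L=2$.
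Otherwise $\varrho(s,t)=H(2H-1)|t-s|^{2H-2}$. For $H<\frac12$,
\[
   \int_{I\times I^c}|\varrho|\le2H(1-2H)\int_0^\delta\!\!\int_0^\infty(u+v)^{2H-2}\,\dd v\,\dd u=\delta^{2H}.
\]
For $H>\frac12$ we have $\int_0^1\varrho(s,t)\,\dd t\le2H$. On a product of two cells at lag $k$, the mass
of $|\varrho-\varrho^n|$ is at most $2\delta^{2H}$ if $k\le1$, and at most $C\delta^{2H}k^{2H-3}$ if
$k\ge2$, by the mean value theorem. Each lag occurs at most $2n$ times and $\sum_kk^{2H-3}<\infty$, so
(A3) holds.
\end{remark}

We compare two meshes $n\le n'\le2n$, not necessarily nested, and keep $\delta=1/n$. For
$\lambda\in[0,1]$ put
\begin{equation}\label{eq:segment}
   h:=X^{(n')}-X^{(n)},\qquad Y=Y^{(\lambda)}:=X^{(n)}+\lambda h .
\end{equation}
For a real random variable $\xi$ that is jointly Gaussian with $X$, define the seminorm
\[
   \sn\xi\ :=\ |\E\xi|+\max_{k\in\{n,n'\}}\ \sum_{J\in\cI_k}\bigl|\Cov(\xi,X_J)\bigr| ,
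\]
where $\Cov(\xi,X_J)\in\RR^d$. It will be the cost of removing $\xi$ by Gaussian integration by parts.
The next lemma bounds this cost for the factors in Lemma~\ref{lem:var}(b). It is the only part of the
upper bound that distinguishes between ranges of $H$.

\begin{lemma}[covariance bounds]\label{lem:cov}
For a law in $\cQ(H,L)$, every letter $i$ and every $r\in[0,1]$ (not a node, in the second bound),
\[
   \sn{h^i_r}\le C\delta^{\alpha},\qquad
   \sn{\dot Y^i_r}\le C\delta^{\alpha-1},\qquad
   \int_0^1\sn{h^i_r}\,\dd r\le C\delta^{2H}.
\]
\end{lemma}

\begin{proof}
Let $g=G^i$. The other components do not contribute to these seminorms.

\emph{Step 1 (short increments).} We claim that $\sn{g_I}\le C\delta^\alpha$ for every interval $I$ with
$|I|\le\delta$. For $H\ge\frac12$, (A3) gives $\sn{g_I}\le|\varrho|(I\times[0,1])\le L\delta$. Let
$H<\frac12$. Up to its endpoints, $I$ is the disjoint union of the maximal dyadic cells that it contains,
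and there are at most two of these of each length. Summing (A1) and (A2) over them gives
\[
   \norm{g_I}_{L^2}\le C\delta^H,\qquad \int_{I\times I^c}|\varrho|\le C\delta^{2H}.
\]
For $k\in\{n,n'\}$, at most three cells $J\in\cI_k$ overlap $I$, and for each of them
$|\Cov(g_I,g_J)|\le C\delta^{2H}$ by Cauchy--Schwarz. The other cells together contribute at most
$\int_{I\times I^c}|\varrho|$. This proves the claim.

\emph{Step 2 (the pointwise bounds).} Let $k\in\{n,n'\}$, $r\in[a,b)\in\cI_k$ and $\tau=k(r-a)$. The
$i$-th component of $X^{(k)}$ has slope $k\,g_{[a,b]}+\theta\one_{\{i=1\}}$ on this cell, and
\[
   g^{(k)}_r-g_r=\tau\,g_{[r,b]}-(1-\tau)\,g_{[a,r]} .
\]
Now $\dot Y^i_r$ is a convex combination of two such slopes, and
$h^i_r=(g^{(n')}_r-g_r)-(g^{(n)}_r-g_r)$, with $h_1=0$. So Step~1 gives the first two bounds.

\emph{Step 3 (the integrated bound).} For $H\le\frac12$ it follows from the first, as $\alpha=2H$. Let
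$H>\frac12$. The function $\phi=\tau\one_{[r,b)}-(1-\tau)\one_{[a,r)}$ is bounded by $1$ and has integral
zero, while the density of $\varrho^k$ is constant in its first variable on $[a,b)$. Hence, for every
interval $J$,
\[
   \Cov\bigl(g^{(k)}_r-g_r,\ g_J\bigr)=\int_{[a,b)\times J}\phi(s)\,(\varrho-\varrho^k)(\dd s,\dd t).
\]
Thus $\sn{g^{(k)}_r-g_r}\le|\varrho-\varrho^k|([a,b)\times[0,1])$. The integral of the right-hand side
over $r\in[0,1]$ is $k^{-1}\norm{\varrho-\varrho^k}_{\rm TV}\le L\delta^{2H}$.
\end{proof}

\section{The weak error at every level}\label{sec:upper}

Fix a law in $\cQ(H,L)$ and let
\[
   N_m:=\sup\bigl|\E F(Y)\bigr|\ \in[1,\infty],
\]
the supremum running over all monomials $F$ of degree at most $m$ and all $n$, $n'$, $\lambda$ in
\eqref{eq:segment}. For fixed $n$ and $n'$, the integrands below are polynomials in finitely many Gaussian
variables, with coefficients bounded in the time parameters and in $\lambda$. So Fubini's theorem always
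applies.

The next lemma removes two independent Gaussian factors from the mean of a monomial.

\begin{lemma}[Gaussian integration by parts]\label{lem:ibp}
Let $\xi$, $\eta$ and $X$ be jointly Gaussian, with $\xi$ and $\eta$ real and independent. For every
monomial $F$ of degree at most $m$,
\[
   \bigl|\E[\xi F(Y)]\bigr|\le(m+1)N_m\sn\xi,\qquad
   \bigl|\E[\xi\eta F(Y)]\bigr|\le(m+1)^2N_m\sn\xi\sn\eta .
\]
\end{lemma}

\begin{proof}
For a Gaussian vector $(\xi,Z)$ and a polynomial $P$,
\begin{equation}\label{eq:stein}
   \E[\xi P(Z)]=\E\xi\;\E P(Z)+\sum_l\Cov(\xi,Z_l)\,\E[\partial_lP(Z)].
\end{equation}
Let $Z$ consist of $\eta$ and the values of $X$ at the nodes of the two meshes, and put
$c_t:=\Cov(\xi,Y_t)$. The path $Y$ is linear in $Z$ and $\Cov(\xi,\eta)=0$, so the chain rule gives
\[
   \E[\xi\eta F(Y)]=\E\xi\;\E[\eta F(Y)]+\E[\eta\,\partial_cF(Y)].
\]
The deterministic path $c$ is a convex combination of the two interpolants of $t\mapsto\Cov(\xi,X_t)$,
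so $\int_0^1|\dot c_r|\,\dd r\le\sn\xi$. By Lemma~\ref{lem:var}(a),
\[
   \bigl|\E[\xi\eta F(Y)]\bigr|\le(m+1)\,\sn\xi\,\sup_{F'}\bigl|\E[\eta F'(Y)]\bigr|,
\]
where $F'$ runs over the monomials of degree at most $m$. The case $\eta=1$ is the first claim. Applying
the first claim to $\E[\eta F'(Y)]$ gives the second.
\end{proof}

We can now prove the bound in Theorem~\ref{thm:main}(i), together with the finiteness of $N_m$.

\begin{proposition}[the upper bound]\label{prop:upper}
Uniformly over $\cQ(H,L)$, we have $N_m\le C$ and $\norm{\cW_m}\le C\delta^\gamma$ for every $m$.
\end{proposition}

\begin{proof}
\emph{Step 1 (one refinement).} Let $F$ be a monomial of degree at most $m$, $m\ge1$. Take expectations in
\[
   F(Y^{(\lambda)})-F(X^{(n)})=\int_0^\lambda\partial_hF(Y^{(\mu)})\,\dd\mu
\]
and expand by Lemma~\ref{lem:var}(b). By Lemmas~\ref{lem:ibp} and~\ref{lem:cov}, a boundary term has mean
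at most $CN_{m-1}\sn{h^i_s}\le CN_{m-1}\delta^\alpha$ in modulus. In the other terms $h^i_r$ and
$\dot Y^j_r$ are independent, because $i\ne j$. The same two lemmas bound their means by
\[
   CN_{m-1}\int_0^1\sn{h^i_r}\sn{\dot Y^j_r}\,\dd r\ \le\ CN_{m-1}\,\delta^{2H}\delta^{\alpha-1}
   \ =\ CN_{m-1}\,\delta^\gamma .
\]
Therefore
\begin{equation}\label{eq:step}
   \bigl|\E F(Y^{(\lambda)})-\E F(X^{(n)})\bigr|\le CN_{m-1}\bigl(\delta^\alpha+\delta^\gamma\bigr).
\end{equation}
For $F=S^w_{0,1}$ the term $\delta^\alpha$ can be omitted, since $h_0=h_1=0$.

\emph{Step 2 (induction on the degree).} We have $N_0=1$. Suppose that $N_{m-1}\le C$. The interpolant
with one cell is $t\mapsto tX_1$, so $|\E F(X^{(1)})|\le\E(1+|X_1|)^m\le C$ by (A1). Given $n,n',\lambda$,
choose $k$ with $2^k\le n<2^{k+1}$ and apply \eqref{eq:step} to each consecutive pair in the chain
\[
   X^{(1)},\ X^{(2)},\ X^{(4)},\ \dots,\ X^{(2^k)},\ X^{(n)},\ Y^{(\lambda)} .
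\]
This gives $N_m\le C+CN_{m-1}\sum_{j\ge0}(2^{-j\alpha}+2^{-j\gamma})\le C$, as $\gamma>0$.

\emph{Step 3 (the rate).} Let $F=S^w_{0,1}$. Summing \eqref{eq:step}, without $\delta^\alpha$, over the
meshes $n,2n,4n,\dots$ gives $|\E F(X^{(2^kn)})-\E F(X^{(n)})|\le C\delta^\gamma$ for every $k$. Since
$F^2$ is a monomial, the variables $F(X^{(2^kn)})$ are bounded in $L^2$ by Step~2. They converge in
probability to the $w$-coordinate of $\Sig(X)$, hence also in $L^1$. Let $k\to\infty$.
\end{proof}

\section{Level 4: the sharp rate and the leading constants}\label{sec:four}

Let $\theta=0$. Changing the sign of one component preserves the law of $X^{(n)}$, so a word in which
some letter occurs an odd number of times has mean zero. For a word made of $m$ copies of the letter $i$,
the coordinate is $(X^i_1)^m/m!$ on every mesh. Neither kind of word carries an error. Hence
$\cW_1=\cW_2=\cW_3=0$, and the proof of Theorem~\ref{thm:main}(i) is complete.

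At level $4$ only the words $iijj$, $ijij$, $ijji$ with $i\ne j$ remain. Write $E^n_w:=\E S^w_{0,1}(X^{(n)})$
and $\Delta_w:=E^n_w-\lim_kE^k_w$. By Proposition~\ref{prop:upper}, $\Delta_w$ is the $w$-coordinate of
the weak error. As the components are exchangeable,
\begin{equation}\label{eq:norm4}
   \norm{\cW_4}^2=2\tbinom d2\bigl(\Delta_{1122}^2+\Delta_{1212}^2+\Delta_{1221}^2\bigr).
\end{equation}

For the rest of this section $X$ is fBm. Let $f(t)=t^{2H}$ and $\tilde f(t)=(1-t)^{2H}$, with
interpolants $f_n$ and $\tilde f_n$, and set
\[
   K_n:=\int_0^1\tilde f_n\,\dd f_n,\qquad
   U(k):=\tfrac14\bigl[(k+1)^{2H}-(k-1)^{2H}\bigr],\qquad
   V_n:=\delta^{4H}\sum_{k=1}^n(n-k)\,U(k)^2 .
\]
The next proposition expresses the three coordinates through $K_n$ and $V_n$, for all $H$ at once.

\begin{proposition}[exact formulas on every mesh]\label{prop:exact}
For every $n$,
\[
   E^n_{1122}=\tfrac14K_n-\tfrac1{12}\delta^{2H},\qquad
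   E^n_{1212}=V_n-\tfrac14K_n+\tfrac16\delta^{2H},\qquad
   E^n_{1221}=\tfrac18-V_n-\tfrac1{12}\delta^{2H}.
\]
\end{proposition}

\begin{proof}
Let $x,y$ be the first two components of $X^{(n)}$, and let $D(s,t):=\E(x_t-x_s)^2$.

\emph{Step 1 (the increment variance).} If $\sum_ac_a=0$, then
$\E(\sum_ac_ag_{t_a})^2=-\frac12\sum_{a,b}c_ac_b|t_a-t_b|^{2H}$. Applied to $x_t-x_s$, this gives
\[
   D(s,t)=B(s,t)-q(s)-q(t),\qquad q(t):=\tfrac12B(t,t)=\tau(1-\tau)\,\delta^{2H},
\]
where $B$ is the bilinear interpolant of $|t-s|^{2H}$ on the mesh and $\tau$ is the fractional part of
$nt$. Note that $B(0,\cdot)=f_n$ and $B(1,\cdot)=\tilde f_n$. The function $q$ vanishes at the nodes and
has average $\delta^{2H}/6$ on each cell. So every continuous $\phi$ that is affine on each cell satisfies
\begin{equation}\label{eq:q}
   \int_0^1q\,\dd\phi=-\int_0^1\phi\,\dd q=\tfrac16\delta^{2H}\bigl(\phi(1)-\phi(0)\bigr).
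\end{equation}

\emph{Step 2 (the word $1122$).} Integrating out all times but the third gives
$S^{1122}_{0,1}=-\frac14\int_0^1x_t^2\,\dd\bigl[(y_1-y_t)^2\bigr]$. By independence and \eqref{eq:q},
\[
   E^n_{1122}=-\tfrac14\int_0^1(f_n-q)\,\dd(\tilde f_n-q)
   =-\tfrac14\bigl(-K_n+\tfrac16\delta^{2H}+\tfrac16\delta^{2H}\bigr).
\]

\emph{Step 3 (the word $1221$).} With double integrals over $[0,1]^2$, we have
$S^{1221}_{0,1}=\frac14\iint(y_t-y_s)^2\dot x_s\dot x_t$ and
$\E[\dot x_s\dot x_t]=-\frac12\partial_s\partial_tD$. Both $D$ and
$\partial_tD=2\E[(x_t-x_s)\dot x_t]$ are Lipschitz in $s$, so we may integrate by parts in $s$. The
boundary term is $\int_0^1[D\,\partial_tD]_{s=0}^{s=1}\,\dd t=-D(0,1)^2=-1$, and thus
\[
   E^n_{1221}=-\tfrac18\iint D\,\partial_s\partial_tD=\tfrac18+\tfrac18\iint\partial_sD\,\partial_tD .
\]
By Step~1,
\[
   \iint\partial_sD\,\partial_tD=\iint\partial_sB\,\partial_tB-2\int_0^1(\tilde f_n-f_n)\,\dd q
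   =\iint\partial_sB\,\partial_tB-\tfrac23\delta^{2H}.
\]
On a product of two cells, $\partial_sB$ depends only on $t$ and $\partial_tB$ only on $s$, so the average
of their product is the product of their averages. These averages are $0$ at lag $0$, and they are
$2\delta^{2H-1}U(k)$ and $-2\delta^{2H-1}U(k)$, in some order, at lag $k\ge1$. There are $2(n-k)$ products
at lag $k$, each of area $\delta^2$. Hence $\iint\partial_sB\,\partial_tB=-8V_n$.

\emph{Step 4 (the word $1212$).} Splitting a product of two triangles according to the order of the four
times shows that $\frac14x_1^2y_1^2=S^{11}_{0,1}S^{22}_{0,1}$ is the sum of the coordinates at the six
arrangements of $1122$. Taking means gives $E^n_{1122}+E^n_{1212}+E^n_{1221}=\frac18$.
\end{proof}

It remains to expand two deterministic sequences. Put $K:=\int_0^1\tilde f\,\dd f$ and
$V:=\frac{H}{4(4H-1)}$.

\begin{lemma}[asymptotics of $K_n$ and $V_n$]\label{lem:asym}
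With $\kappa(H)$ as in Theorem~\ref{thm:main}(ii),
\[
   K_n=K+o(\delta^{2H}),\qquad V_n=V+\kappa(H)\,\delta^{4H-1}+o(\delta^{2H}).
\]
Both remainders are zero at $H=\frac12$, and for $H<\frac12$ the inequality in \eqref{eq:kappa} holds.
\end{lemma}

\begin{proof}
At $H=\frac12$ we have $f_n=f$, $\tilde f_n=\tilde f$ and $U\equiv\frac12$, so $K_n=K$ and
$V_n=\frac18(1-\delta)$. Let $H\ne\frac12$.

\emph{Step 1 (the sequence $K_n$).} Integration by parts gives
\[
   K_n-K=\int_0^1(\tilde f_n-\tilde f)\,f_n'\,\dd t-\int_0^1(f_n-f)\,\tilde f'\,\dd t .
\]
We have $|f_n-f|\le\delta^{2H}$ on the first cell, and
$|f_n-f|\le\delta^2\sup|f''|\le C\delta^{2H}a^{2H-2}$ on the cell starting at $a\delta$, $a\ge1$. So
$\delta^{-2H}(f_n-f)$ is uniformly bounded and tends to $0$ pointwise, and by symmetry so does
$\delta^{-2H}(\tilde f_n-\tilde f)$. The cell averages $f_n'$ of $f'$ converge to $f'$ in $L^1$. Dominated
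convergence now gives $K_n-K=o(\delta^{2H})$.

\emph{Step 2 (the sequence $V_n$).} Put $\sigma:=4H-2>-1$. By Taylor's formula
$U(k)=Hk^{2H-1}(1+O(k^{-2}))$, so $\varepsilon_k:=U(k)^2-H^2k^\sigma=O(k^{\sigma-2})$. We use the
Euler--Maclaurin formula
\begin{equation}\label{eq:EM}
   \sum_{k=1}^nk^\beta=\frac{n^{\beta+1}}{\beta+1}+\frac{n^\beta}2+\zeta(-\beta)+O(n^{\beta-1})
   \qquad(\beta>-1)
\end{equation}
at $\beta=\sigma$ and $\beta=\sigma+1$ to evaluate $\sum_k(n-k)k^\sigma$. The result is
\[
   V_n=V+\delta^{4H-1}\Bigl[H^2\zeta(-\sigma)+\sum_{k=1}^n\bigl(1-\tfrac kn\bigr)\varepsilon_k\Bigr]
   +O(\delta^{4H}+\delta^2).
\]
For $H>\frac12$ we have $\varepsilon_k=o(k^{2H-2})$, so the bracket is $o(n^{2H-1})$ and
$V_n=V+o(\delta^{2H})$. For $H<\frac12$ we have $\sum_kk|\varepsilon_k|<\infty$, so the bracket is
$\kappa+O(\delta)$ with
\begin{equation}\label{eq:kappalim}
   \kappa:=H^2\zeta(-\sigma)+\sum_{k\ge1}\varepsilon_k
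   =\lim_{N\to\infty}\Bigl[\sum_{k=1}^NU(k)^2-\frac{H^2N^{4H-1}}{4H-1}\Bigr],
\end{equation}
the second form coming from \eqref{eq:EM}. We still have to show that this number satisfies
\eqref{eq:kappa}.

\emph{Step 3 (the sign).} The number $U(k)$ is the average of $Hu^{2H-1}$ over $[k-1,k+1]$. By Jensen's
inequality,
\[
   \sum_{k=1}^NU(k)^2\le\frac{H^2}2\sum_{k=1}^N\int_{k-1}^{k+1}u^{4H-2}\,\dd u
   =\frac{H^2}{2(4H-1)}\bigl[(N+1)^{4H-1}+N^{4H-1}-1\bigr].
\]
As $4H-1<1$, \eqref{eq:kappalim} gives $\kappa\le-H^2/(2(4H-1))$.

\emph{Step 4 (the $\zeta$-series).} With $b_j:=|\binom{2H}j|$ we have
$1-(1-z)^{2H}=\sum_{j\ge1}b_jz^j$ on $[0,1]$. Taking $z=k^{-2}$,
\[
   16\,U(k)^2=\bigl[(k+1)^{4H}-2k^{4H}+(k-1)^{4H}\bigr]+2\sum_{j\ge1}b_j\,k^{4H-2j}.
\]
Sum over $k\le N$. The brackets telescope to $4HN^{4H-1}-1+o(1)$. By \eqref{eq:EM} the term $j=1$ gives
$\frac{4H}{4H-1}N^{4H-1}+2b_1\zeta(2-4H)+o(1)$. The terms $j\ge2$ increase to the finite limit
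$2\sum_{j\ge2}b_j\zeta(2j-4H)$. The powers of $N$ cancel in \eqref{eq:kappalim}, and
$16\kappa=-1+2\sum_{j\ge1}b_j\zeta(2j-4H)$ remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Proposition~\ref{prop:exact} and Lemma~\ref{lem:asym} give (ii). The leading term of
\eqref{eq:expansion} is $(-\frac1{12},\frac16,-\frac1{12})\delta^{2H}$ for $H>\frac12$ and
$(0,\kappa,-\kappa)\delta^{4H-1}$ for $H<\frac12$. At $H=\frac12$ the vector equals
$(-\frac1{12},\frac1{24},\frac1{24})\delta$. Inserting these into \eqref{eq:norm4} gives the three values
of $\cB(H)$, all positive. For $M\ge4$, part~(i) and Remark~\ref{rem:class}(b) give
$\norm{\cW_4}\le\norm{\cW_{\le M}}\le C\delta^\gamma$.
\end{proof}

\section{A by-product: the strong error}\label{sec:strong}

The next bound is given in \cite[\S7]{Huber} for fBm with $H>\frac12$, where its proof is deferred to a
separate preprint. For $H\le\frac12$ it is derived there from the work of Friz and Riedel
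\cite{FrizRiedel}, with an arbitrarily small loss in the exponent. The case of the L\'evy area of fBm goes
back to Neuenkirch, Tindel and Unterberger \cite{NTU}. Squaring the terms of Lemma~\ref{lem:var}(b) gives
the bound on the whole class, without loss.

\begin{proposition}[the strong rate]\label{prop:strong}
Uniformly over $\cQ(H,L)$, $\ \E\norm{\Sig^{\le M}(X^{(n)})-\Sig^{\le M}(X)}^2\le C\delta^{4H-1}$.
\end{proposition}

\begin{proof}
Take $n'=2n$ and $F=S^w_{0,1}$. By Lemma~\ref{lem:var}(b), $F(X^{(2n)})-F(X^{(n)})$ is the average over
$\lambda$ of a sum of at most $2|w|$ terms $T=\pm\int_0^1\xi_r\eta_rF_r(Y)\,\dd r$, where the processes
$\xi=h^i$ and $\eta=\dot Y^j$ are independent. The product $F_rF_s$ is a monomial. We remove the four
Gaussian factors from $\E[\xi_r\xi_s\eta_r\eta_sF_r(Y)F_s(Y)]$ one at a time, as in Lemma~\ref{lem:ibp}.
The only new terms in \eqref{eq:stein} pair $\xi_r$ with $\xi_s$ or $\eta_r$ with $\eta_s$. Since
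$N_{2|w|}\le C$,
\[
   \E T^2\le C\iint\bigl(|\Cov(\xi_r,\xi_s)|+\sn{\xi_r}\sn{\xi_s}\bigr)
   \bigl(|\Cov(\eta_r,\eta_s)|+\sn{\eta_r}\sn{\eta_s}\bigr)\,\dd r\,\dd s .
\]
On a cell of $\cI_n$ with halves $J,J'$, the variable $\xi_s$ is $G^i_J-G^i_{J'}$ times a number in
$[0,\frac12]$. Hence $\int|\Cov(\xi_r,\xi_s)|\,\dd s\le\delta\sn{\xi_r}$. The second bracket is at most
$C\delta^{2H-2}$, by (A1), Lemma~\ref{lem:cov} and $\alpha\ge H$. So the part containing
$\Cov(\xi_r,\xi_s)$ is at most $C\delta^{2H-2}\,\delta\int\sn{\xi_r}\,\dd r\le C\delta^{4H-1}$. For the
rest we use $\int|\Cov(\eta_r,\eta_s)|\,\dd s\le\sn{\eta_r}$ and Lemma~\ref{lem:cov}, which give
$C(\delta^{\gamma+\alpha}+\delta^{2\gamma})$. Both exponents are at least $4H-1$, because $\alpha\ge H$
and $\alpha\ge\frac12$. Thus $\norm{F(X^{(2n)})-F(X^{(n)})}_{L^2}\le C\delta^{2H-1/2}$. Sum over the meshes
$n,2n,4n,\dots$ and apply Fatou's lemma.
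\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

\paragraph{Summary.} The exponent $\gamma$ is the sum of two covariance exponents, $2H$ for the
displacement between interpolants and $\alpha-1$ for their velocity. The condition $H>\frac14$ says that
this sum is positive, which is what the induction needs. The bounds that \cite{Huber} assumes on canonical
correlations, on higher levels of the cell signatures, on the two-dimensional variation of the covariance
and on the moments of the lift do not enter the constant. We have not revisited the other results of that
paper, on the finer level structure, on lower bounds for the strong error, and on arbitrary functions of
the mesh data.

\paragraph{Open questions.} \emph{(i) Correlated components.} If the components are dependent, then
\eqref{eq:stein} produces the further term $\Cov(h^i_r,\dot Y^j_r)-\Cov(h^j_r,\dot Y^i_r)$, and its effect
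on the rate has to be determined. \emph{(ii) Differential equations.} The induction ends because each
derivative lowers the degree of a monomial. Solutions of general equations driven by $X$ have no such
grading, so for them Step~2 of Proposition~\ref{prop:upper} needs a substitute.

\end{document}
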